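\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\bdy}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title[Heegaard genus bounds total handle number]{Heegaard genus bounds the total handle number of the pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut a closed, irreducible 3--manifold of Heegaard genus $g$ into pieces $M_1,\dots,M_n$ along a non-empty maximal collection of disjoint incompressible surfaces. We prove that the handle numbers of the pieces satisfy $\sum h(M_i)\le g+n-2$, as Sedgwick conjectured. Equality occurs for every $g\ge2$. For a collection that is not maximal, the inequality holds with handle number replaced by a width. One consequence is that $g(X\cup_FY)\ge g(X)+g(Y)-2g(F)$ whenever $X$ and $Y$ are small.
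\end{abstract}

\maketitle

\section{Introduction}

Every surface and every 3--manifold below is compact and orientable. By a theorem of Haken \cite{haken}, the Heegaard genus $g(M)$ of a connected sum is the sum of the genera of the summands. Nothing so simple is true when an irreducible manifold is cut along incompressible surfaces. The genus of a piece is at least that of any of its boundary components, and Eudave-Mu\~noz \cite{em} has shown that manifolds of genus two can contain incompressible surfaces of arbitrarily large genus. It is therefore natural to measure a piece $N$ by its \emph{handle number} $h(N)$, the least number of 1--handles that must be attached to a collar of some of the boundary components to produce a Heegaard splitting. If $\bdy N$ is connected then $h(N)=g(N)-g(\bdy N)$.

How large can the handle numbers of the pieces be? Suppose first that a connected incompressible surface cuts a closed manifold $M$ into $X$ and $Y$. Johannson \cite{johannson} proved that $h(X)+h(Y)\le5g(M)$ if $X$ and $Y$ contain no essential annuli or tori. Schultens \cite{schultens-formula} allowed annuli and any number of pieces, at the cost of terms depending on the genera of the surfaces and the number of annuli. Bachman, Schleimer and Sedgwick \cite{bss} obtained
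$$h(X)+h(Y)\le 2g(M)$$
when $X$ and $Y$ are \emph{small}, that is, irreducible with every closed incompressible surface peripheral.

Sedgwick \cite[Theorem 1.2]{sedgwick} considered a \emph{complete} collection of surfaces, one whose $n$ complementary pieces contain no non-peripheral incompressible surfaces of low genus. He proved that all but at most $g(M)-2$ of the pieces have handle number at most one. His theorem says nothing about the remaining pieces. For a \emph{maximal} collection, one whose pieces are all small, he conjectured a bound on the sum of all the handle numbers \cite[Conjecture 1.5]{sedgwick}. We prove this conjecture.

\begin{thm}\label{t-main}
Let $\F$ be a non-empty maximal collection of incompressible surfaces in a closed, irreducible 3--manifold $M$, with component manifolds $M_1,\dots,M_n$. Then
$$\sum_{i=1}^n h(M_i)\le g(M)+n-2 .$$
\end{thm}

The case of a single separating surface removes the factor of two from the bound of \cite{bss}.

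\begin{cor}\label{c-two}
If small manifolds $X$ and $Y$ are glued along their connected, incompressible boundary $F$, then
$$g(X\cup_FY)\ge g(X)+g(Y)-2g(F).$$
\end{cor}

Amalgamation gives the upper bound $g(X)+g(Y)-g(F)$. So when $F$ is a torus, the genus of $X\cup_FY$ is determined to within one, whatever the gluing map.

Theorem \ref{t-main} comes from an inequality that needs no hypothesis on the collection. Build a piece $N$ from a collar of its whole boundary, attaching handles one at a time in any order. Roughly, the \emph{width} $w(N)$ is the largest lead that the 1--handles must at some moment have over the 2--handles. The definition is in Section \ref{s-prelim}.

\begin{thm}\label{t-width}
Let $\F$ be any non-empty collection of incompressible surfaces in a closed, irreducible 3--manifold $M$, with component manifolds $M_1,\dots,M_n$. Then
$$\sum_{i=1}^n w(M_i)\le g(M)+n-2 .$$
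\end{thm}

Handle number can exceed width only in the presence of an incompressible surface whose genus is controlled by the width. This leads to a scale of conditions on $\F$, called \emph{$k$--completeness} for $k\ge1$. The 1--complete collections are exactly the complete ones, and a maximal collection is $k$--complete for all $k$. A collection of tori is $k$--complete when its pieces contain no closed, non-peripheral incompressible surface of genus at most $k$.

\begin{thm}\label{t-k}
If the collection $\F$ in Theorem \ref{t-width} is $k$--complete, then
$$\sum_{h(M_i)\ge2}\min\{h(M_i)-1,\;k\}\le g(M)-2 .$$
In particular, the inequality of Theorem \ref{t-main} holds as soon as $\F$ is $(g(M)-1)$--complete.
\end{thm}

Sedgwick's theorem is the case $k=1$. Theorems \ref{t-main}, \ref{t-width} and \ref{t-k} also hold for an irreducible manifold $M$ with non-empty incompressible boundary, other than a product, if $g(M)$ is replaced by $h(M)+1$. We prove both versions together.

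The bound in Theorem \ref{t-main} cannot be lowered, and it does not extend to all complete collections.

\begin{thm}\label{t-examples}
\leavevmode
\begin{enumerate}
\item For every $g\ge2$ and $1\le n\le g+1$, equality holds in Theorem \ref{t-main} for some manifold of genus $g$ and some maximal collection with $n$ component manifolds.
\item For every $r$ there is a closed, irreducible $M$ with a complete collection, consisting of one separating torus, for which $h(M_1)+h(M_2)\ge g(M)+r$.
\end{enumerate}
\end{thm}

Part (1) uses Agol's small braids \cite{agol}. Part (2) is a short deduction from a theorem of Li and Qiu \cite{lq}.

Several ingredients of the proof are borrowed. We use the thin position of Scharlemann and Thompson \cite{st}. We induce decompositions of the pieces by adding a neighborhood of $\F$ to the sublevel sets of a splitting of $M$, as in Schultens \cite{schultens-formula} and Scharlemann and Schultens \cite{ss}. We simplify surfaces in a compression body by boundary compressions, as in Jaco's proof of Haken's theorem \cite{jaco}. Smallness is exploited through weak reduction \cite{cg}, as in \cite[Section 6]{sedgwick}. The new point is the count. The induced decompositions may have very many 1--handles. However, the handles can be ordered so that, with at most $g(M)-1$ exceptions, any rise in complexity caused by a 1--handle is undone at once by 2--handles in the same piece.

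\section{Preliminaries}\label{s-prelim}

Incompressible surfaces have no sphere components. A closed surface is \emph{peripheral} if it is parallel to a boundary component. A \emph{collection} $\F$ in a connected manifold $M$ is a finite union of disjoint, closed, incompressible surfaces in the interior of $M$. Its \emph{component manifolds} are the components of $M$ cut along $\F$. A \emph{product} is a manifold $S\times I$ with $S$ a closed surface. We call a connected 3--manifold \emph{admissible} if it is irreducible, its boundary is incompressible or empty, and it is neither $S^3$ nor a product.

For a closed surface $S$ put
$$x(S)=\sum\bigl(2g(S')-2\bigr),\qquad c(S)=\sum\bigl(2g(S')-1\bigr),$$
where $S'$ runs over the components of $S$ that are not spheres. Surgery along a disk lowers $x$ by 2 if the boundary of the disk is essential in a component of genus at least two. Otherwise it leaves $x$ unchanged. Surgery along any disk with essential boundary lowers $c$.

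A \emph{punctured compression body} is a connected manifold $C$ built from $S\times[0,1]$ and some 0--handles by attaching 1--handles away from $S\times\{0\}$. Here $S$ is a closed surface, possibly empty or disconnected. We write $\bdy_-C=S\times\{0\}$ and $\bdy_+C=\bdy C-\bdy_-C$. If $S$ contains no spheres, $C$ is a \emph{compression body}. A disk in $C$ is \emph{essential} if its boundary is an essential curve in $\bdy_+C$. Cutting along such a disk yields (punctured) compression bodies. A compression body is irreducible, and if it has no essential disk it is a ball or a product. An annulus is \emph{spanning} if it has one boundary curve in each of $\bdy_-C$ and $\bdy_+C$.

Let $P$ be a properly embedded incompressible surface, with no disk components, in a compression body $C$. We need three standard facts.
\begin{itemize}
\item[(C1)] A component of $P$ that misses $\bdy_+C$ is parallel into $\bdy_-C$.
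\item[(C2)] If $C$ is a product and $P$ consists of spanning annuli, then $P$ is vertical in some product structure.
\item[(C3)] If some component of $P$ meets $\bdy_+C$ and is not a spanning annulus, then there is a disk $D\subset C$ with $\bdy D=\alpha\cup\beta$, where $\alpha=D\cap P$ is an essential arc in $P$ and $\beta=D\cap\bdy C$ is an arc in $\bdy_+C$.
\end{itemize}
The first two follow from \cite[Section 3]{waldhausen}. For connected $P$ the third is in \cite[Section 2]{schultens-formula}, and the general case follows by an innermost circle and outermost arc argument.

If $C$ is a compression body with $\bdy_-C\ne\emptyset$, no 0--handles are needed, and the number of 1--handles is then $\frac12(x(\bdy_+C)-x(\bdy_-C))$. For a connected manifold $N$ with non-empty incompressible boundary, the \emph{handle number} $h(N)$ is the least number of 1--handles of $V$, over all Heegaard splittings $N=V\cup W$ with $\bdy_-V\ne\emptyset$. This agrees with the definition by handle systems in \cite{sedgwick}.

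Now consider sequences $Z_0\subset Z_1\subset\dots\subset Z_s=N$ in which $Z_0$ is a collar of all of $\bdy N$, and each term arises from the preceding one by attaching a single handle of any index. The frontiers of the $Z_t$ are the \emph{levels} of the sequence. The \emph{excess} of a level $L$ is
$$\tfrac12\bigl(x(L)-x(\bdy N)\bigr).$$
The \emph{width} $w(N)$ is the least positive integer that bounds the excess of every level of some such sequence. A 1--handle raises the excess by at most one, and no other handle raises it. A product has width one, since it can be built with a single vertical 1--handle.

Say that $N$ is \emph{$k$--indecomposable} if it contains no closed, connected, non-peripheral incompressible surface $S$ such that
\begin{equation}\label{e-indec}
g(S)\le k+\sum_{a=1}^r\bigl(g(F_a)-1\bigr)
\end{equation}
for some distinct components $F_1,\dots,F_r$ of $\bdy N$ with $0\le r\le k+1$. The condition becomes stronger as $k$ grows. For $k=1$ it excludes $g(S)\le g(F_1)$ and $g(S)<g(F_1)+g(F_2)$, which is indecomposability in the sense of \cite{sedgwick}. A collection is \emph{$k$--complete} if all of its component manifolds are $k$--indecomposable.

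Finally, a \emph{splitting} of a connected manifold $N$ is a decomposition
$$N=V_1\cup W_1\cup\dots\cup V_m\cup W_m$$
in which each $V_j$ and $W_j$ is a disjoint union of punctured compression bodies. These are glued along the \emph{thick surfaces} $H_j=\bdy_+V_j=\bdy_+W_j$ and the \emph{thin surfaces} $G_j=\bdy_-W_j=\bdy_-V_{j+1}$. The boundary of $N$ is the disjoint union of $G_0=\bdy_-V_1$ and $G_m=\bdy_-W_m$. A splitting describes a way to build $N$ from $G_0\times I$, with the 0-- and 1--handles in the $V_j$ and the 2-- and 3--handles in the $W_j$. We attach three quantities to it:
\begin{enumerate}
\item the \emph{height}, $\max_jx(H_j)$;
\item the \emph{index}, $\frac12\sum_j(\chi(G_{j-1})-\chi(H_j))$, which is the number of 1--handles minus the number of 0--handles;
\item the \emph{complexity}, the list of the numbers $c(H_j)$ in non-increasing order.
\end{enumerate}
Complexities are well ordered lexicographically.

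A splitting is \emph{sphere-free} if no $G_j$ or $H_j$ has a sphere component. A sphere-free splitting is \emph{strongly irreducible} if, for each $j$, both $V_j$ and $W_j$ contain essential disks, and every essential disk in $V_j$ meets every essential disk in $W_j$. All these disks then lie in a single component of $V_j\cup W_j$, the \emph{active} one, and the other components are products. The thin surfaces of a strongly irreducible splitting are incompressible in $N$ \cite{cg,st}.

\section{Proof of the Main Theorems}\label{s-main}

Here we reduce Theorems \ref{t-main}, \ref{t-width} and \ref{t-k} to four statements, which are proved in the next three sections. Let $M$ be admissible and let $\F$ be a collection in $M$, non-empty if $M$ is closed. Put
$$\tau=\begin{cases}g(M)-1&\text{if $M$ is closed,}\\ h(M)&\text{otherwise.}\end{cases}$$
Our first goal is the inequality
\begin{equation}\label{e-goal}
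\sum_{i=1}^n\bigl(w(M_i)-1\bigr)\le\tau-1 .
\end{equation}
Discarding the peripheral members of $\F$ removes only product pieces, which have width one, and leaves the other pieces unchanged up to homeomorphism. So in proving \eqref{e-goal} we assume that $\F$ has no peripheral member.

\medskip
\noindent{\bf Thinning the splitting.}\quad
By the definition of $\tau$, the manifold $M$ has a sphere-free splitting with $m=1$ and index $\tau$.

\begin{lem}\label{l-thin}
If a sphere-free splitting of an admissible manifold is not strongly irreducible, then there is a sphere-free splitting with the same $G_0$, smaller complexity, and no greater height or index.
\end{lem}

\noindent{\it This is proved in Section \ref{s-thin}.}

\medskip
Hence $M$ has a strongly irreducible splitting of index at most $\tau$.

\medskip
\noindent{\bf Positioning the surfaces.}\quad
Let $C\subset M$ be a disjoint union of compression bodies, none of them a ball. Call $C$ \emph{well placed} if $\bdy C$ is transverse to $\F$, every curve of $\bdy C\cap\F$ is essential in $\F$, and every component of $C\cap\F$ that is not closed meets $\bdy_+C$.

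\begin{lem}\label{l-position}
Given a strongly irreducible splitting of $M$, we may isotope $\F$ so that every $V_j$ and $W_j$ is well placed.
\end{lem}

\noindent{\it This is proved in Section \ref{s-moves}.}

\medskip
\noindent{\bf Distributing the handles.}\quad
In this position the index of the splitting can be shared out among the component manifolds.

\begin{prop}\label{p-count}
If $M$ has a strongly irreducible splitting of index $\iota$ in which every $V_j$ and $W_j$ is well placed, then $\sum_i(w(M_i)-1)\le\iota-1$.
\end{prop}

\noindent{\it This is proved in Section \ref{s-count}.}

\medskip
Inequality \eqref{e-goal} follows, and with it Theorem \ref{t-width}. It remains to pass from width to handle number.

\begin{prop}\label{p-handle}
Let $N$ be connected and irreducible, with non-empty incompressible boundary. If $N$ is $w(N)$--indecomposable, then $h(N)\le w(N)$.
\end{prop}

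\noindent{\it This is proved in Section \ref{s-thin}.}

\medskip
Suppose that $\F$ is $k$--complete. Each $M_i$ is irreducible with incompressible boundary. Either $w(M_i)\ge k+1$, or Proposition \ref{p-handle} gives $h(M_i)\le w(M_i)$. In both cases
$$\min\{h(M_i)-1,\;k\}\le w(M_i)-1 .$$
The terms of \eqref{e-goal} are non-negative, so the sum of these minima over the pieces with $h(M_i)\ge2$ is at most $\tau-1$. If $k\ge\tau$, none of the minima can equal $k$, and therefore $\sum_i(h(M_i)-1)\le\tau-1$. This proves Theorems \ref{t-k} and \ref{t-main}. Corollary \ref{c-two} is the case $\F=F$, because $h(X)=g(X)-g(F)$ and $h(Y)=g(Y)-g(F)$.\qed

\section{The Intersection of $\F$ with the Compression Bodies}\label{s-moves}

We first put $\F$ in position, and then take each compression body apart in a way that respects $\F$. Note that if the curves of $\bdy C\cap\F$ are essential in $\F$, then each component of $C\cap\F$ is $\pi_1$--injective in $M$ and is not simply connected. In particular it is incompressible in $C$ and does not lie in a ball.

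\begin{proof}[Proof of Lemma \ref{l-position}]
An incompressible surface, connected or not, in an irreducible manifold can be isotoped to meet the thick and thin surfaces of a strongly irreducible splitting only in curves that are essential in both surfaces. See \cite[Section 1]{schultens-formula} and \cite[Lemma 6]{schultens-tunnel}. Among such positions of $\F$, choose one with the fewest curves on the thin surfaces.

Let $C$ be one of the $V_j$ or $W_j$, and suppose that a component of $C\cap\F$ has non-empty boundary contained in $\bdy_-C$. By (C1) it is parallel into $\bdy_-C$. Push the region of parallelism, with whatever part of $\F$ it contains, across $\bdy_-C$. This removes some curves of intersection with a thin surface and leaves all other curves alone, contrary to our choice.
\end{proof}

Let $C$ be well placed and put $P=C\cap\F$. A \emph{move} replaces $C$ by $\overline{C-R}$, where $R$ is one of the following.
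\begin{enumerate}
\item A component of $C$ that is a solid torus disjoint from $P$.
\item A regular neighborhood of an essential disk that is disjoint from $P$ and lies in a component of $C$ other than a solid torus.
\item A regular neighborhood of a disk $D$ as in (C3), where the component of $P$ containing $\alpha$ is not an annulus.
\item A regular neighborhood of a region of parallelism $\Pi$ between an annulus component $Q$ of $P$ and an annulus in $\bdy_+C$, where $\Pi\cap P=Q$.
\item A regular neighborhood of a region of parallelism $\Pi$ between a closed component $Q$ of $P$ and a component of $\bdy_+C$, where $\Pi\cap P=Q$.
\end{enumerate}
No move changes $\bdy_-C$. Moves (3), (4) and (5) amount to isotopies of $\bdy_+C$. Move (2) lowers $x(\bdy_+C)$ by exactly 2, and the other moves preserve it.

\begin{lem}\label{l-moves}
A move takes a well placed $C$ to a well placed one. Every sequence of moves is finite. If no move applies, then $C$ is a product $\bdy_-C\times I$, possibly empty, in which $P$ consists of vertical annuli.
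\end{lem}

\begin{proof}
No move creates a ball. Moves (1) and (2) do not change $P$, while (4) and (5) delete one component. Move (3) cuts a component other than an annulus along an essential arc. The resulting surfaces meet the new $\bdy_+C$. They are $\pi_1$--injective and are not disks, so their boundary curves are essential in $\F$. This proves the first statement.

For the second, observe that each move lowers the triple of non-negative integers
$$\bigl(x(\bdy_+C),\ -\chi(P),\ |P|+|C|\bigr)$$
in lexicographic order, where $|\cdot|$ is the number of components.

Now suppose that no move applies. Then $C$ has no essential disk disjoint from $P$. Indeed, since (2) does not apply, such a disk would lie in a solid torus component. The part of $P$ in that component would lie in a ball and so be empty, and (1) would apply.

Suppose that some component of $P$ is neither closed nor a spanning annulus. It meets $\bdy_+C$, so (C3) provides a disk $D$. Since (3) does not apply, $\alpha$ lies in an annulus $Q$, and both curves of $\bdy Q$ lie in $\bdy_+C$. Boundary compressing a parallel copy of $Q$ along $D$ gives a disk $E$ disjoint from $P$. This disk is inessential, so it cuts a ball from $C$. The ball contains no component of $P$, and hence lies on the side of $E$ away from $Q$. Undoing the boundary compression turns the ball into a solid torus $\Pi$, cut off by $Q$, with meridian disk $D$ and with $\Pi\cap P=Q$. As $\bdy D$ crosses $Q$ once, $\Pi$ is a region of parallelism. So (4) applies, a contradiction.

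Thus $P$ consists of closed surfaces and spanning annuli, and any arc in $P$ with both ends in $\bdy_+C$ is inessential. If $C$ had an essential disk, surgery along innermost circles and outermost arcs in $P$ would give one disjoint from $P$. Hence $C$ is a product. By (C1), a closed component of $P$ separates the two ends of its component of $C$, which therefore contains no spanning annulus. The closed component nearest to $\bdy_+C$ would then allow move (5). So there are no closed components, and (C2) finishes the proof.
\end{proof}

\section{Estimating the Widths of the Component Manifolds}\label{s-count}

This section proves Proposition \ref{p-count}. We keep the assumptions of Section \ref{s-main}; in particular $\F$ has no peripheral member.

\medskip
\noindent{\bf Adjusting the last thick surface.}\quad
The active component of $H_m$ has genus at least two. Otherwise $M$ would be a union of two solid tori, and could not contain an incompressible surface. It follows that $V_m$ has no solid torus component, and that $x(H_m)>x(G_{m-1})$. So a maximal sequence of moves on $V_m$ includes a move (2), and the moves before the first such move are isotopies of $H_m$.

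Perform these isotopies. The new $V_m$ is well placed. So is the new $W_m$, because $\bdy_-W_m\subset\bdy M$ is disjoint from $\F$. Now fix a maximal sequence of moves on each $V_j$ and each $W_j$, such that
\begin{equation}\label{e-last}
\text{the first move on $V_m$ has type (2), and no move on $W_m$ has type (5).}
\end{equation}
The second condition is automatic: by (C1), a member of $\F$ inside $W_m$ would be peripheral.

\medskip
\noindent{\bf Sweeping out $M$.}\quad
The moves define an increasing sequence of submanifolds $A\subset M$, which we call \emph{stages}. Begin with the collar of $G_0$ that remains of $V_1$. Restore the regions $R$ removed from $V_1$, in reverse order, until $A=V_1$. Then add the regions removed from $W_1$, in their original order. Next add the products that remain of $W_1$ and $V_2$, and continue in the same way. The final stage is the complement of a collar of $G_m$ disjoint from $\F$. By Lemma \ref{l-moves}, the frontier of every stage has no sphere components and meets $\F$ in curves essential in $\F$.

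For a stage $A$, let $Z_i(A)$ be the part in $M_i$ of a regular neighborhood of $A\cup\F\cup\bdy M$. Let $L_i(A)$ be its frontier in $M_i$, and let $e_i(A)$ be the excess of $L_i(A)$. At the first stage, $Z_i(A)$ is a collar of $\bdy M_i$ and $e_i(A)=0$.

A component of $L_i(A)$ may be a copy of a component of $\F$, of $\bdy M$, or of the frontier of $A$. Any other component contains a copy of a curve of $\bdy A\cap\F$, and such a curve is not null-homotopic in $M$. So $L_i(A)$ has no sphere components. Since $2\chi(Z_i(A))=\chi(\bdy M_i)+\chi(L_i(A))$, we get
\begin{equation}\label{e-euler}
e_i(A)=\chi(\bdy M_i)-\chi(Z_i(A)).
\end{equation}

By a \emph{slab} we mean a copy of $Q\times I$ attached along $Q\times\bdy I$, where $Q$ is an annulus or a closed connected surface of positive genus.

\begin{lem}\label{l-table}
Up to isotopy, adding the region $R$ of a move to $A$ changes just one of the manifolds $Z_i(A)$. What is added to it is shown in the following table.
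\begin{center}
\upshape
\begin{tabular}{c|l|l}
move & in $V_j$ & in $W_j$\\ \hline
(1) & a disjoint solid torus & a 2--handle and a 3--handle\\
(2) & a 1--handle & a 2--handle\\
(3) & a 2--handle & a 2--handle\\
(4) & a slab & a 2--handle and a 3--handle\\
(5) & a slab & a slab
\end{tabular}
\end{center}
Adding the products that remain of $W_j$ and $V_{j+1}$ changes no $Z_i(A)$.
\end{lem}

\begin{proof}
The last statement holds because $\F$ is vertical in those products. Let $R$ be removed from $C$ by a move. In $V_j$, the region $R$ meets the preceding stage $A$ along its frontier in $C$. In $W_j$, it meets $A$ along $R\cap\bdy_+C$. For moves (1) and (2) the region misses $\F$, and the entries follow at once.

For the other moves, $\F$ cuts $R$ into two parts $R'$ and $R''$. We check how each is attached to $A\cup\F$. A part that collapses into $A\cup\F$ does not change the regular neighborhood.

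For move (3), let $J$ be an interval and write
$$R'=D\times J,\qquad R''=\alpha\times[0,1]\times J,\qquad R\cap\F=\alpha\times\{0\}\times J .$$
Then $R\cap\bdy_+C=(\beta\cup(\bdy\alpha\times[0,1]))\times J$. In $V_j$, the ball $R'$ is attached along the disk $(D\times\bdy J)\cup(\alpha\times J)$, and collapses. The ball $R''$ is attached along the annulus $\alpha\times\bdy([0,1]\times J)$, and is a 2--handle. In $W_j$, the ball $R'$ is attached along $\bdy D\times J$, and is a 2--handle. The ball $R''$ is attached along the disk $((\alpha\times\{0\})\cup(\bdy\alpha\times[0,1]))\times J$, and collapses.

For moves (4) and (5), write $R'=\Pi$ and $R''=Q\times[0,1]$, with $R\cap\F=Q\times\{0\}$. The frontier of $R$ in $C$ is $Q\times\{1\}$. In $V_j$, the region $\Pi$ collapses to $Q$, and $R''$ is a slab. In $W_j$, the region $R''$ is attached along $(Q\times\{0\})\cup(\bdy Q\times[0,1])$ and collapses, while $\Pi$ is attached along its whole boundary. If $Q$ is an annulus then $\Pi$ is a solid torus, which contributes a 2--handle and a 3--handle. If $Q$ is closed then $\Pi$ is a slab.
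\end{proof}

At the final stage, $Z_i(A)$ is all of $M_i$ except for one slab for each component of $G_m\cap M_i$. We add these \emph{final slabs} last. After dividing each addition into handles, we have a construction of $M_i$ from a collar of $\bdy M_i$.

\medskip
\noindent{\bf Counting.}\quad
Call a move of type (2) in some $V_j$ a \emph{rise}, and let $b_i$ be the number of rises whose disk lies in $M_i$. There are $\frac12(x(H_j)-x(G_{j-1}))$ rises in $V_j$, so
$$\sum_i b_i=\iota .$$

A rise in $M_i$ increases $e_i$ by one. Handles of index 2 and 3 do not increase the excess. A disjoint solid torus is a 0--handle and a 1--handle, which add to the level first a sphere and then a torus; the excess does not change.

For a slab $Q\times I$, take a handle decomposition of $Q$ with a single 0--handle. Its product with $I$ presents the slab as a single 1--handle followed by handles of index 2 and 3. So while the slab is being attached, the excess exceeds its starting value by at most one. The whole slab changes $\chi(Z_i)$ by $-\chi(Q)\ge0$. By \eqref{e-euler}, the excess afterwards is at most its starting value. The same holds for the final slabs, each of which deletes two components of the level.

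Therefore, if an addition to $Z_i$ is preceded by exactly $b$ rises in $M_i$, then the excess before the addition is at most $b$, and every level produced by the addition has excess at most $b+1$. In particular
\begin{equation}\label{e-each}
w(M_i)\le b_i+1\qquad\text{for all }i .
\end{equation}

Number the pieces so that the last rise of the sweep lies in $M_1$. Then $b_1\ge1$.

\begin{claim}
$w(M_1)\le b_1$.
\end{claim}

Each addition to $Z_1$, up to and including the last rise, is preceded by at most $b_1-1$ rises in $M_1$. So its levels have excess at most $b_1$. By \eqref{e-last}, the last rise completes $V_m$, and from then until the final stage only 2--handles and 3--handles are added. If $M_1$ has no final slabs, as is the case when $M$ is closed, the claim is proved.

Otherwise it is enough to show that the excess in $M_1$ drops between the last rise and the final stage, for then each final slab starts from excess at most $b_1-1$. Let $\gamma$ be the belt circle of the 1--handle of the last rise. It is null-homotopic in $M$. Surgery along $\gamma$ recovers the previous level, which has no spheres. So $\gamma$ is essential in a component of genus at least two.

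Suppose that the excess never drops. Then every later 2--handle attached to the component containing $\gamma$ is attached along a curve that bounds a disk in that component. After an isotopy off this disk, $\gamma$ survives as an essential curve in a component of the same genus. It therefore survives to the final stage. But there the level consists of parallel copies of components of $\bdy M$, which are $\pi_1$--injective. This contradiction proves the claim.

\medskip
The claim and \eqref{e-each} give $\sum_i(w(M_i)-1)\le\sum_ib_i-1=\iota-1$. This proves Proposition \ref{p-count}.\qed

\begin{rem}
The argument places no bound on the number of slabs, and the handles of a slab need not cancel. This is why it controls the width, and why a further hypothesis is needed to control the handle number.
\end{rem}

\section{Thin Splittings of Manifolds with Boundary}\label{s-thin}

Lemma \ref{l-thin} is the thinning procedure of Scharlemann and Thompson \cite{st}. We go through it because we must keep track of the height as well as their complexity. The first step removes spheres.

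\begin{lem}\label{l-spheres}
Any splitting of an admissible manifold $N$ can be made sphere-free by deleting components of the thick and thin surfaces. This does not increase height, index or complexity.
\end{lem}

\begin{proof}
Since $N$ is irreducible and is not $S^3$, each sphere component of a thick or thin surface bounds a unique ball, and any two of these balls are nested or disjoint. Let $B$ be a maximal one, and let $C$ be the punctured compression body just outside it.

If $\bdy B=\bdy_+C$, then $C$ is a punctured ball. By maximality, each sphere of $\bdy_-C$ bounds its ball on the side away from $C$, and so $N=S^3$. Hence $\bdy B\subset\bdy_-C$. Delete all surfaces in $B$, including $\bdy B$, and replace $C$ by the punctured compression body $C\cup B$. Height and complexity do not increase.

Suppose that $C$ lies in some $V_j$. Then the handles in $B$ build $B$ from the empty set. As $B$ is connected they contribute at least $-1$ to the index, and they have been replaced by one 0--handle. Suppose instead that $C$ lies in some $W_j$. Then the handles in $B$ build it from a collar of $\bdy B$. They contribute at least $0$, and they have been replaced by one 3--handle. So the index does not increase either. Repeat this for each maximal ball.
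\end{proof}

\begin{proof}[Proof of Lemma \ref{l-thin}]
Suppose first that some $V_j$ or $W_j$ has no essential disk, and so is a product, possibly empty. If $V_1$ is a product then so is $W_1$, because $G_0$ is incompressible. Likewise, if $W_m$ is a product then so is $V_m$. The manifold itself is not a product, so either some $V_j$ with $j>1$ or some $W_j$ with $j<m$ is a product. Merge $W_{j-1}\cup V_j\cup W_j$ in the first case, or $V_j\cup W_j\cup V_{j+1}$ in the second, into a single union of compression bodies. This deletes $H_j$ from the list of thick surfaces and preserves the index.

Otherwise, for some $j$ there are disjoint essential disks $D\subset V_j$ and $E\subset W_j$. Regard $D$ as the cocore of the last 1--handle of $V_j$, and $E$ as the core of the first 2--handle of $W_j$. Attach these two handles in the opposite order. The index is unchanged. The surface $H_j$ is replaced by two thick surfaces, obtained from it by compressing along $D$ and along $E$ respectively. Each has smaller $c$ and no larger $x$ than $H_j$. So the complexity drops and the height does not increase. Now apply Lemma \ref{l-spheres}.
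\end{proof}

\begin{proof}[Proof of Proposition \ref{p-handle}]
A product has handle number zero, so we may assume that $N$ is admissible. Put $w=w(N)$ and take a sequence of handles realizing the width. Group each run of 0-- and 1--handles into a $V_j$, and each run of 2-- and 3--handles into a $W_j$. After applying Lemma \ref{l-spheres}, we have a sphere-free splitting with $G_0=\bdy N$ and height at most $x(\bdy N)+2w$. Among all such splittings choose one of least complexity. By Lemma \ref{l-thin} it is strongly irreducible.

Let $V\cup_\Sigma W$ be the active component of $V_1\cup W_1$, and let $F_1,\dots,F_r$ be the components of $\bdy_-V\subset\bdy N$. The other components of $V_1\cup W_1$ are products, so
\begin{equation}\label{e-first}
x(\Sigma)-x(\bdy_-V)=x(H_1)-x(\bdy N)\le2w .
\end{equation}
If $r>0$, then $V$ has at most $w$ 1--handles. Since $V$ is connected, $r\le w+1$.

\begin{claim}
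Every component of $G_1$ is peripheral.
\end{claim}

This is clear for those in the product components of $W_1$. Any other component $S$ lies in $\bdy_-W$ and is incompressible in $N$. Since $W$ is not a product, \eqref{e-first} gives
$$g(S)\le g(\Sigma)-1=\tfrac12x(\Sigma)\le w+\sum_{a=1}^r\bigl(g(F_a)-1\bigr).$$
This is \eqref{e-indec} with $k=w$, so $S$ is peripheral, as claimed.

\medskip
As $N$ is not a product, it follows from (C1) that the components of $G_1$ are simultaneously level surfaces in a collar of $\bdy N$. So one component $N'$ of $N$ cut along $G_1$ is obtained from $N$ by removing collars, and is homeomorphic to $N$.

Suppose that $N'$ lies in $V_2\cup\dots\cup W_m$. Then the parts of $V_2,\dots,W_m$ in $N'$ form a sphere-free splitting of $N'$ that starts from all of $\bdy N'$. It has smaller complexity and no greater height, contrary to our choice.

So $N'$ is a component of $V_1\cup W_1$. It is not a product, and hence $N'=V\cup_\Sigma W$. If $\bdy_-V\ne\emptyset$, then \eqref{e-first} gives $h(N')\le w$. If $\bdy_-V=\emptyset$, then $\bdy_-W=\bdy N'$, and
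$$h(N')\le\tfrac12\bigl(x(\Sigma)-x(\bdy_-W)\bigr)\le\tfrac12x(\Sigma)\le w .$$
In both cases $h(N)\le w$.
\end{proof}

\section{Examples}\label{s-examples}

We finish with the proof of Theorem \ref{t-examples}. Call a surface with boundary \emph{essential} if it is incompressible and boundary incompressible.

We use Hatcher's theorem \cite{hatcher} in the form in which it is proved there. Let $E$ be irreducible with boundary a union of tori. Then the essential surfaces in $E$ fall into finitely many families, and their boundaries can be oriented, coherently on each torus, so that the boundaries of any two surfaces in the same family have algebraic intersection number zero in $\bdy E$. In particular, only finitely many slopes on a given torus bound essential surfaces that miss the other tori. So if $E$ is small, all but finitely many Dehn fillings of that torus are small.

\begin{lem}\label{l-bundle}
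Let $P$ be a sphere with $p\ge3$ holes. Some product of even powers of Dehn twists on $P$ has a small mapping torus.
\end{lem}

\begin{proof}
For $p=3$ take the identity. For $p=4$ every pseudo-Anosov monodromy gives a small bundle (\cite{fh,cjr}; see \cite[Section 1]{agol}). So we may take $T_a^2T_b^{-2}$, where $T_a$ and $T_b$ are the twists about two curves with geometric intersection number two.

For $p\ge5$ we use the link $B\subset P\times S^1$ constructed by Agol in the proof of \cite[Theorem 3.1]{agol}. Its components lie in fibers, and its exterior $E$ is hyperbolic. On the $j$th torus of $\bdy N(B)$, let $m_j$ be the meridian and $\ell_j$ the longitude given by the fiber, oriented so that $m_j\cdot\ell_j=1$ in $\bdy E$. Filling along all the slopes $m_j+k\ell_j$ gives a $P$--bundle whose monodromy is a product of $k$th powers of Dehn twists. Agol's argument shows that this bundle is small unless $E$ contains an essential surface that meets $\bdy N(B)$, with every boundary curve either of a filling slope or parallel to a component of $\bdy P$.

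The boundary of such a surface represents a class $\sum_ju_j(m_j+k\ell_j)$ on $\bdy N(B)$, with some $u_j\ne0$. Subdivide Hatcher's families according to whether each $u_j$ is positive, negative or zero. Two such surfaces in the same subfamily, for the values $k$ and $k'$, satisfy
$$(k'-k)\sum_ju_ju_j'=0,\qquad\sum_ju_ju_j'>0 .$$
So $k=k'$. Thus only finitely many $k$ are excluded, and we may take $k$ even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-examples}(1)]
Let $N_0$ be the bundle of Lemma \ref{l-bundle} with $p=g+1$. Its boundary tori are $T_a=\mu_a\times S^1$, where $\mu_1,\dots,\mu_p$ are the components of $\bdy P$. Let $\lambda_a\subset T_a$ be a circle $\{pt\}\times S^1$. An even power of a Dehn twist changes any loop or properly embedded arc in $P$ by a cycle that is zero mod 2. Hence all the $\lambda_a$ represent one class $\lambda\in H_1(N_0;\Z_2)$, and this group is generated by $\lambda,\mu_1,\dots,\mu_p$ with the single relation $\sum\mu_a=0$.

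Fix $q$ with $1\le q\le g$. Fill the tori $T_a$ with $a>q$ one after another, along slopes $\lambda_a+2c_a\mu_a$, choosing the integers $c_a$ so that the manifold stays small. Call the result $N$. Then $H_1(N;\Z_2)$ has basis $\mu_1,\dots,\mu_g$, and each $\lambda_a$ is zero in it. In particular $N$ is not a solid torus, so its boundary is incompressible.

Let $N=V\cup W$ be a Heegaard splitting in which $\bdy_-V$ consists of $r\ge1$ tori. The exact sequence of the pair gives
$$\dim H_1(N,\bdy_-V;\Z_2)=(g-r)+(r-1)=g-1 .$$
This dimension is at most the number of 1--handles of $V$. Therefore $h(N)\ge g-1$.

For $2\le n\le g+1$, take $q=n-1$. A trefoil exterior is small and has handle number one. It is a union of two solid tori, each meeting its boundary in one annulus. For each $a\le q$, glue a trefoil exterior $U_a\cup U_a'$ to $T_a$, matching these annuli with $\mu_a\times[0,\frac12]$ and $\mu_a\times[\frac12,1]$. The result is a closed, irreducible manifold $M$. In it $T_1\cup\dots\cup T_q$ is a maximal collection with $n$ component manifolds, and $\sum h(M_i)\ge g+n-2$.

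The manifold $P\times[0,\frac12]$ is a boundary connected sum of $g$ solid tori, in which the annuli $\mu_a\times[0,\frac12]$, $a\le g$, are longitudinal. So it remains a genus $g$ handlebody when the $U_a$ are attached. It also remains one when the filling solid tori are attached, because $\mu_a$ is a longitude of the solid torus that fills $T_a$. The rest of $M$ is $P\times[\frac12,1]$ with the $U'_a$ attached, which is a handlebody for the same reason. So $g(M)\le g$. Theorem \ref{t-main} now forces $g(M)=g$ and $\sum h(M_i)=g+n-2$.

For $n=1$, take $q=2$, and form an orientable manifold $M$ from $N$ by identifying $\mu_1$ with $\mu_2$ in every fiber. The fiber becomes a surface $\widehat P$ with non-empty boundary and Euler characteristic $1-g$. As above, $M$ is the union of two handlebodies homeomorphic to $\widehat P\times I$, so $g(M)\le g$. The only component manifold is $N$, and $h(N)\ge g-1$. Again Theorem \ref{t-main} forces equality.
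\end{proof}

The examples with $n=2$ also give equality in Corollary \ref{c-two}, for every value $g\ge2$ of $g(X\cup_FY)$.

\begin{proof}[Proof of Theorem \ref{t-examples}(2)]
For a knot $K\subset S^3$, the handle number of the exterior $E(K)$ is the tunnel number $t(K)$. Choose a non-trivial small knot $K'$ with $t(K')\ge r+1$; such knots exist by Worden \cite{worden}. Let $b\ge3$ be at least its bridge number. Li and Qiu \cite[Theorem 1.2]{lq} construct a non-trivial knot $K$ such that $t(K\#K'')\le t(K)$ for every knot $K''$ of bridge number at most $b$.

We check that $E(K)$ is atoroidal, following their proof that $K$ is prime \cite[Lemma 3.1]{lq}. In their construction, two incompressible surfaces cut $E(K)$ into pieces $X_0$, $X_1$ and $X_2$. The pieces $X_1$ and $X_2$ have Heegaard splittings of distance greater than two, and so contain no essential annuli or tori \cite{scharlemann}. The piece $X_0$ is a collar of $\bdy E(K)$ with $S\times I$ attached along the incompressible annuli $\bdy S\times I$, where $S$ is a sphere with $2b$ holes. An incompressible torus can therefore be isotoped into $X_0$, so as to meet $S\times I$ in incompressible annuli. These are parallel into $\bdy S\times I$. So the torus can be isotoped into the collar, and is peripheral.

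Let $M$ be obtained by an integral surgery on $K\#K'$. The exterior of $K\#K'$ is the union of $E(K)$, $E(K')$ and a copy of $(\text{pair of pants})\times S^1$ whose circle factor is the meridian. The filling turns this last piece into $T^2\times I$. Thus $M=E(K)\cup_TE(K')$ is irreducible, and the torus $T$ is a complete collection. Dehn filling does not increase Heegaard genus, so
$$g(M)\le t(K\#K')+1\le t(K)+1 .$$
Hence $h(E(K))+h(E(K'))\ge t(K)+r+1\ge g(M)+r$.
\end{proof}

\end{document}
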